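\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\slope}{sl}

\title[Theta functions on curves of arbitrary genus]{Theta functions on curves of arbitrary genus from special Lagrangian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

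\begin{document}

\begin{abstract}
We construct canonical bases of regular functions on curves of every genus in the two-dimensional torus over the Novikov field. The hyperk\"ahler rotation of a curve $\{f=0\}\subset(\bC^*)^2$ is special Lagrangian, and so is one particular wrapping of the zero section. The wrapped Floer complex of this pair has no differential, and its generators are the zeros of an exponential polynomial. We prove that its cohomology is a rank one sheaf on a curve with the Newton polygon of $f$. When $f$ is a Harnack curve, we obtain the coordinate ring of any curve whose coefficients have the valuations prescribed by the Ronkin function of $f$.
\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry predicts that sections of a sheaf are computed by a Floer complex, and a Floer complex is spanned by intersection points. When the differential vanishes, these points become a basis. This recovers the classical theta functions on an elliptic curve \cite{PZ} and the monomials on a toric variety \cite{Abo}. It also motivates the theta functions on log Calabi--Yau varieties \cite{GHK,GHS}, whose Floer-theoretic side is studied in \cite{Pas}.

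Chang \cite{Cha} asked whether such bases persist outside the log Calabi--Yau setting, and proposed to test this on curves in the torus. The hyperk\"ahler rotation of a curve $\{f=0\}\subset(\bC^*)^2$ is a special Lagrangian $L_f$, closely related to the tropical Lagrangians of \cite{Mat,Mik2,Hic}. For the pair of pants and a family of four-punctured spheres, Chang finds a distinguished basis of $HW^0(L_f,L_f)$ and the corresponding functions, assuming an extension of toric mirror symmetry to non-exact Lagrangians.

There are two obstacles to going further. First, the complex computing $HW^\bullet(L_f,L_f)$ has generators in degrees $0$ and $1$ and a nonzero differential, so its generators are not themselves a basis. Second, the mirror of a non-exact tropical Lagrangian is determined in \cite{Hic} only up to rational equivalence, and under the same assumption.

In this paper, we remove the first obstacle by pairing $L_f$ with the zero section $\Gamma_0$, the mirror of the structure sheaf. Write $\log z_j=p_j+i\theta_j$. The Hamiltonian $\frac12|p|^2+\ip vp$ wraps $\Gamma_0$ to the section $S_v=\{\theta=p+v\}$, and this section is a complex curve for the rotated complex structure. All points of $L_f\cap S_v$ therefore have the same degree. They are the zeros of the exponential polynomial
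\begin{equation}\label{eq:exp}
w\longmapsto f\bigl(e^{w-iv_2},\,e^{iw+iv_1}\bigr).
\end{equation}
We remove the second obstacle by computing the mirror directly, with no mirror symmetry statement assumed.

Fix a lattice polygon $P$ whose edges are primitive. This is the standing assumption of \cite{Cha}, and it allows every genus. Let $\Lambda$ be the Novikov field.

\begin{theorem}[Theorems \ref{thm:curve} and \ref{thm:basis}]\label{thm:A}
For almost every $f$ with Newton polygon $P$ and every unitary rank one local system on $L_f$, the module $HW^\bullet(L_f,\Gamma_0)$ is concentrated in degree $0$. It is the space of sections of a rank one torsion-free sheaf on a reduced curve in $(\Lambda^*)^2$ with Newton polygon $P$. For almost every $v$, the zeros of \eqref{eq:exp} give a basis of it that does not depend on perturbation data.
\end{theorem}

To get the ring of functions of a prescribed curve, we must choose $f$. The right choice is a Harnack curve. Its Ronkin function is affine on the component of the complement of the amoeba labelled by $\alpha\in P\cap\bZ^2$, and we write $N_\alpha$ for the constant term there.

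\begin{theorem}[Proposition \ref{prop:harnack}, Theorems \ref{thm:HMS} and \ref{thm:theta}]\label{thm:B}
Let $F=\sum F_\alpha z^\alpha\in\Lambda[z_1^\pm,z_2^\pm]$ have Newton polygon $P$ and smooth tropical curve. For every large $\tau$ there is a smooth Harnack curve $\{f=0\}$, unique up to the signs of the variables, with $2\pi N_\alpha=-\tau\val F_\alpha$ for all $\alpha$. For the symplectic form $\omega/\tau$, the following hold.
\begin{enumerate}
\item There is a local system on $L_f$ for which $HW^\bullet(L_f,\Gamma_0)\cong\Lambda[z_1^\pm,z_2^\pm]/(F)$.
\item For almost every $v$ there is a canonical decomposition
\[\Lambda[z_1^\pm,z_2^\pm]/(F)=\bigoplus_w\Lambda\,\vartheta_w\]
into lines indexed by the zeros $w$ of \eqref{eq:exp}.
\item There is an exhaustion of $\bC$ by convex regions such that the $\vartheta_w$ with $w$ in any one region form a basis of the functions with explicitly bounded poles at the punctures.
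\end{enumerate}
\end{theorem}

For example, take the genus one curve $F=z_1+z_2+z_1^{-1}z_2^{-1}-T^{-1}$. Then $f=z_1+z_2+z_1^{-1}z_2^{-1}-c$, where $c>3$ is chosen so that the logarithmic Mahler measure of $f$ is $\tau/2\pi$.

Here ``canonical'' means that the lines $\Lambda\vartheta_w$ depend only on $F$ and on the flat geometry, that is, on $\tau$ and $v$. The Harnack Lagrangian may bound holomorphic disks, so the lines are defined as a $T$-adic limit of Floer bases, and part of the theorem is that the limit exists. We do not claim independence of $\tau$ and $v$, and we do not compare our basis with that of \cite{Cha}, which lies in a different Floer group.

Several ideas are borrowed. Excluding disks by their phase is due to Solomon and Verbitsky \cite{SV}, and it is used in \cite{Cha} and, for spectral curves, in \cite{Nho}. Our maximum principle adapts that of \cite{AS}. Section 5 rests on the geometry of Harnack curves \cite{Mik1,MR,PR,KOS,KO}, which exhibits $L_f$ as a surgery of two sections of the kind introduced by Hicks \cite{Hic}. Wall-crossing by means of a Floer cocycle is an idea of Seidel; see \cite{PT}. For exact Lagrangians, mirror sheaves on spectral curves were computed in \cite{TWZ}.

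Section 2 introduces the Lagrangians and Hamiltonians, and Section 3 controls the holomorphic disks between them. Theorem \ref{thm:A} is proved in Section 4 and Theorem \ref{thm:B} in Section 5.

\section{Special Lagrangians and Sections in $(\bC^*)^2$}

\subsection{Cylindrical Ends and Periods}

Let $X=(\bC^*)^2$, with its standard complex structure $J$ and the forms $\omega=\sum dp_j\wedge d\theta_j$ and $\Omega=d\log z_1\wedge d\log z_2$. The coordinates $w_1=p_1-i\theta_2$ and $w_2=p_2+i\theta_1$ define a second complex structure $I$, and
\[dw_1\wedge dw_2=\Rea\Omega+i\omega.\]
Hence every $I$-complex curve is special Lagrangian. The form $\Rea\Omega$ also vanishes on every $J$-holomorphic curve.

\begin{assumption}
The lattice polygon $P$ is two-dimensional and its edges are primitive. The Laurent polynomial $f=\sum c_\alpha z^\alpha$ has Newton polygon $P$ and smooth zero set.
\end{assumption}

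Put $A=P\cap\bZ^2$. Let $g$ be the number of interior lattice points, $\nu_1,\dots,\nu_b$ the primitive outer normals of the edges, and $\sigma_P$ the support function of $P$. The Lagrangian
\[L=L_f=\{f(e^{w_1},e^{w_2})=0\}\]
is a connected surface of genus $g$ with $b$ ends. Its $j$-th end converges exponentially, with all derivatives, to a cylinder
\[Z_j=\{p\in o_j+\bR_{>0}\nu_j,\ \ \ip{\nu_j}\theta\equiv\varphi_j \bmod 2\pi\}.\]
This follows from the implicit function theorem at the point where the curve meets the $j$-th toric divisor.

We call $f$ \emph{nonresonant} if no class $\gamma\in H_2(X,L)$ has $\int_\gamma\Rea\Omega=0$ and $\int_\gamma\omega>0$.

\begin{lemma}
Almost every $f$ is nonresonant.
\end{lemma}
\begin{proof}
The period $\int_\gamma dw_1\wedge dw_2$ is locally holomorphic in $f$. Its derivative in $c_\alpha$ is a nonzero constant times the integral over $\partial\gamma$ of the residue of $e^{\ip\alpha w}f^{-1}dw_1\wedge dw_2$. These residues span the differentials with at most simple poles at the punctures, and together with their conjugates they span $H^1(L;\bC)$. So if $\partial\gamma\ne0$, the period is nonconstant and its real part vanishes only on a null set. If $\partial\gamma=0$, then $\gamma$ is a multiple of the torus fibre and $\int_\gamma\omega=0$.
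\end{proof}

\subsection{A Holomorphic Section}

For a function $H$ on $\bR^2$, let $\Gamma_H=\{\theta=\nabla H(p)\}$. The section $S_v=\{\theta=p+v\}$ is the $I$-complex line $w_1=w-iv_2$, $w_2=iw+iv_1$, where $w=p_1-ip_2$. Thus $L\cap S_v$ is the zero set of \eqref{eq:exp}.

\begin{lemma}\label{lem:generic}
The following hold for almost every $v$.
\begin{enumerate}
\item $S_v$ is transverse to $L$, and $p:L\to\bR^2$ is a local diffeomorphism at each point of $L\cap S_v$.
\item No $J$-holomorphic strip with boundary on $L$ and $S_v$ joins two distinct points.
\end{enumerate}
\end{lemma}
\begin{proof}
The critical set of $p|_L$ is a proper analytic subset of $L$, so (1) follows from Sard's theorem for $\theta-p:L\to T^2$. For (2), fix local branches $x(v)\ne y(v)$ of intersection points and a homotopy class of strips between them. There are countably many such choices. By Stokes' theorem, the derivative of $\int\Rea\Omega$ over this class in the direction $\dot v$ is $\pm\det(\dot v,p(y)-p(x))$. Since $S_v$ is a graph, $p(x)\ne p(y)$. So the integral vanishes only on a null set, whereas it vanishes whenever the class is $J$-holomorphic.
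\end{proof}

From now on $v$ is chosen as in the lemma. We grade the sections by continuity from $\Gamma_0$. Our convention is that, where $L$ is a graph $\Gamma_{H_0}$, the degree of a point of $L\cap\Gamma_H$ is the Morse index of $H-H_0$ plus a locally constant shift.

Pairs of transverse $I$-complex lines form a connected set on which the phases are constant. Hence \emph{all points of $L\cap S_v$ have the same degree}, and we grade $L$ so that this degree is $0$. It follows that a point of $Z_j\cap\Gamma_H$ has degree $0$ if $\partial_{\nu_j}^2H>0$ there, and degree $1$ if $\partial_{\nu_j}^2H<0$. The sections $\{\theta=-p+v'\}$ are also $I$-complex. Looking at an end, we see that for generic $v'$ all their intersections with $L$ have degree $1$.

\subsection{Wrapping Hamiltonians}

\begin{definition}
A function $H$ on $\bR^2$ is \emph{admissible} if its derivatives of every positive order are bounded, $\Gamma_H$ is transverse to $L$, and $\partial_{\nu_j}H$ has a limit $\slope_j(H)\notin\varphi_j+2\pi\bZ$ along each ray $o_j+\bR_{>0}\nu_j$. Define $D(H)\in\bZ^b$ by
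\[D(H)_j=\bigl\lfloor(\slope_j(H)-\varphi_j)/2\pi\bigr\rfloor.\]
We write $H\preceq H'$ if $H'-H$ is bounded below.
\end{definition}

For admissible $H$, the distance between $L$ and $\Gamma_H$ is bounded below outside a compact set. Every element of $\bZ^b$ is of the form $D(H)$.

To approximate $S_v$ by admissible sections, we use a radial function adapted to the ends. Choose a smooth function $\sigma$ on $\bR^2\setminus0$, homogeneous of degree one, that equals $\ip{o_j}{\cdot}$ near the direction $\nu_j$. Every large $p$ can be written uniquely as
\[p=\nabla\sigma(n)+rn,\qquad |n|=1,\quad r\gg0.\]
Then $\nabla r=n$, the function $r$ is convex, the Hessian of $r^2/2$ is at least $\frac12$, and $r=|p-o_j|$ near the $j$-th ray. Fix $r_0$ so that all this holds on $\{r\ge r_0\}$ and $L$ consists of its ends there. Extend $r$ smoothly, with smaller values, to the rest of $\bR^2$.

The numbers $a$ with $\ip{\nu_j}{v+o_j}+|\nu_j|a\in\varphi_j+2\pi\bZ$ for some $j$ form a finite union of arithmetic progressions. Fix $\delta_0>0$ so small that there are arbitrarily large $R$ for which $[R-4\delta_0,R+4\delta_0]$ misses this union. We call such $R$ \emph{good} if it is sufficiently large. Choose a nondecreasing function $a_R(t)\le t$ that equals $t$ for $t\le R+2\delta_0$ and is constant for $t\ge R+3\delta_0$. Set
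\[H_R=\tfrac12|p|^2+\ip vp-\int_0^r(t-a_R(t))\,dt.\]
For $r\ge r_0$ we have
\begin{equation}\label{eq:HR}
\nabla H_R=v+\nabla\sigma(n)+a_R(r)\,n.
\end{equation}
So $H_R$ is admissible, and $L\cap\Gamma_{H_R}=L\cap S_v\cap\{r<R\}$. The vector $D_R=D(H_R)$ is
\begin{equation}\label{eq:DR}
(D_R)_j=\bigl\lfloor(\ip{\nu_j}{v+o_j}+|\nu_j|R-\varphi_j)/2\pi\bigr\rfloor.
\end{equation}

We also fix a smooth function $\kappa$ with $\kappa(t)=0$ for $t\le0$, $\kappa''>0$ on $(0,1)$, and $\kappa(t)=t-\frac12$ for $t\ge1$.

\section{Holomorphic Disks Bounded by $L_f$}

\subsection{Energy and Compactness}

All almost complex structures below are $\omega$-compatible and have bounded derivatives.

\begin{definition}
A \emph{regular datum} is a path $\bJ=(J_t)_{t\in[0,1]}$ of almost complex structures, equal to $J$ on $\{r\ge r_0\}$, with two properties. The Lagrangian $L$ bounds no nonconstant $J_0$-holomorphic disk, and there is no nonconstant $\bJ$-holomorphic strip with boundary on $L$ at $t=0$ and on $S_v$ at $t=1$.
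\end{definition}

\begin{lemma}\label{lem:regular}
There are regular data arbitrarily $C^\infty$-close to $J$. If $f$ is nonresonant, the constant path $J$ is regular.
\end{lemma}
\begin{proof}
A strip with equal ends defines a class in $H_2(X,L)$, because $S_v$ is contractible. So the second claim follows from Lemma \ref{lem:generic}.

A loop in an end of $L$ that is contractible in $X$ is contractible in that end, and $\pi_2(X)=0$. Hence a disk, or a strip with equal ends, has area zero if its boundary on $L$ lies in an end. By Lemma \ref{lem:generic}, every nonconstant disk or strip therefore meets $\{r<r_0\}$, where we are free to perturb. A nonconstant disk gives a simple one \cite{Laz}, and simple disks have expected dimension $-1$ since $L$ is graded. Nonconstant strips modulo translation also have expected dimension $-1$, since all generators have degree $0$.
\end{proof}

Fix a regular datum. We count curves for domain-dependent almost complex structures that \emph{equal $J_0$ along the boundary on $L$}. Given admissible $H\preceq H'$, put $H_s=H+\mu(s)(H'-H)$, where $\mu$ increases from $0$ to $1$ on $[0,1]$. A \emph{solution} is a holomorphic map $u:\bR\times[0,1]\to X$ with
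\[u(s,0)\in L,\qquad u(s,1)\in\Gamma_{H_s},\]
converging to an input $x$ as $s\to-\infty$ and to an output $y$ as $s\to+\infty$. Its \emph{energy} is
\begin{equation}\label{eq:energy}
E(u)=\int u^*\omega+\int\partial_sH_s(u(s,1))\,ds
=H'(y)-H(x)-\int_{u(\cdot,0)}\theta\,dp.
\end{equation}
In the last expression, $u$ is lifted to the universal cover so that $\theta=\nabla H_s$ along $t=1$. When $H=H'$, solutions are ordinary Floer strips.

\begin{lemma}\label{lem:compact}
Solutions of bounded energy have uniformly bounded derivative and lie in a compact set.
\end{lemma}
\begin{proof}
Since $\partial_sH_s$ is bounded below, the area is bounded. If the derivative blew up, we could rescale, and translate in $X$ if necessary. This would give a nonconstant sphere, a $J_0$-disk on $L$, or a disk on a section or on a cylinder. None of these exists.

For $s\notin[0,1]$, suppose that the segment $u(\{s\}\times[0,1])$ lies outside a large compact set. It joins two Lagrangians a definite distance apart, so it contributes a definite amount to the area. The set of such $s$ thus has bounded measure, and the derivative bound finishes the proof.
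\end{proof}

The same proof applies to homotopies of such data and to the triangles of Section 5.4. Transversality, gluing and orientations are then the standard ones \cite{Sei}.

Let $\Lambda_0\subset\Lambda$ be the valuation ring. The \emph{reduction} of an object over $\Lambda_0$ is its image modulo the maximal ideal.

\begin{lemma}\label{lem:constant}
Suppose that $H\le H'$. Suppose also that every point of $L\cap\Gamma_H$ at which $H=H'$ is a point of $L\cap\Gamma_{H'}$ of the same degree. Then all solutions have $E\ge0$. Those with $E=0$ are the constants at these points, and they are regular.
\end{lemma}
\begin{proof}
Both terms in the definition of $E$ are nonnegative. At a point where $H=H'$, the Hessian of $H_s$ is nondecreasing in $s$. So the same energy identity, applied to the linearized problem, shows that its kernel is zero. Its index is also zero.
\end{proof}

\subsection{A Maximum Principle}

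The next result is the reason that our basis elements are polynomials rather than power series. It applies to $L$ itself, without making the ends cylindrical.

\begin{proposition}\label{prop:max}
Let $R$ and $R'$ be good, with $R'=R$ or $R'>R+3\delta_0$. Use almost complex structures equal to $J$ on $\{r\ge r_0\}$. Then every solution for $H_R\le H_{R'}$ lies in $\{r\le R+\delta_0\}$.
\end{proposition}
\begin{proof}
Near the $j$-th end, the form $-d(r^2/2)\circ J=r\,n\cdot d\theta$ equals $(p-o_j)\cdot d\theta$. This is a primitive of $\omega$ that vanishes on $Z_j$. So its restriction to the ends of $L$ is $d\psi$, where $\psi$ decays exponentially with all derivatives.

Let $\beta(r)$ be a cutoff equal to $1$ for $|r-R|\le\delta_0$ and supported in $|r-R|<2\delta_0$. Over this region the sections $\Gamma_{H_s}$ all equal $S_v$ and are a definite distance from $L$. Since $L$ is totally real, there is an exponentially $C^2$-small function $\eta$, supported near this part of $L$, with $\eta|_L=0$ and $d\eta\circ J|_{TL}=d(\beta\psi)$. The function $\rho=r^2/2+\eta$ is strictly plurisubharmonic on $\{r\ge r_0\}$.

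Choose a nondecreasing $\chi$ that vanishes exactly on $(-\infty,R^2/2]$ and equals $1$ beyond $(R+\delta_0)^2/2$. Set
\[\lambda=-\chi(\rho)\,d\rho\circ J.\]
Then $d\lambda$ is nonnegative on complex lines, and positive where $\rho>R^2/2$. On $L$ we have $\lambda=d\psi'$, where $\psi'=0$ for $r\le R+\delta_0$ and $\psi'=(1-\beta)\psi$ beyond.

By \eqref{eq:HR}, along $t=1$ we have $n\cdot d\theta=d(a_s(r))$, where $a_s=a_R+\mu(s)(a_{R'}-a_R)$. Put $k(r)=r\chi(r^2/2)$ and $Q_s(r)=\int_0^rk\,a_s'$. Integrating by parts gives
\[\lambda=k(r)\,d(a_s(r))=d(Q_s(r))+\Bigl(\int_0^rk'\,\partial_sa_s\Bigr)ds,\]
and the last coefficient is nonnegative. The input lies in $\{r<R\}$, so Stokes' theorem gives
\[0\le\int u^*d\lambda\le\psi'(y)-Q_{+\infty}(r(y)).\]
If $r(y)<R$, the right side is zero. Otherwise $r(y)>R+3\delta_0$, so $Q_{+\infty}(r(y))\ge\delta_0R$ and the right side is negative. Thus $\int u^*d\lambda=0$, and $u$ is locally constant on $u^{-1}\{\rho>R^2/2\}$. Since the domain is connected, this set is empty.
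\end{proof}

\subsection{Disks of Small Area}

In Section 5 we will use Lagrangians $L_\epsilon$ that converge to one meeting $L$ in a compact subsurface $Y$. They will be sections or Hamiltonian translates of $L$, transverse to $L$, and will satisfy the following.
\begin{itemize}
\item[(a)] Outside any neighborhood of $Y$, the distance from $L_\epsilon$ to $L$ is bounded below for small $\epsilon$.
\item[(b)] In a cotangent chart over a neighborhood $U$ of $Y$ in $L$, the Lagrangian $L_\epsilon$ is the graph of $dh_\epsilon$. The $h_\epsilon$ are bounded in $C^2$ and converge in $C^1$ to a function that vanishes on $Y$ and has critical set $Y$.
\end{itemize}

\begin{lemma}\label{lem:local}
For small $\epsilon$, the Floer differential of $(L,L_\epsilon)$ is defined over $\Lambda_0$ in the basis $T^{h_\epsilon(y)}y$. Its reduction is isomorphic to the Morse differential of $h_\epsilon$ with local coefficients. The isomorphism is the identity plus terms that strictly raise $h_\epsilon$.
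\end{lemma}
\begin{proof}
By (a) and the monotonicity lemma \cite{Sik}, there is $\delta>0$, independent of $\epsilon$, such that strips of area less than $\delta$ stay near $Y$. Such a strip from $x$ to $y$ has area $h_\epsilon(y)-h_\epsilon(x)$. The critical values tend to $0$, so all other strips have positive valuation in the new basis.

Embed $U$ in its double $\Sigma$, and extend the local system by folding. Extend $h_\epsilon$ from a neighborhood of $Y$ to $\Sigma$ so that no new critical value lies in a fixed interval $[-c,c]$. The small strips then define the part of $CF(0_\Sigma,\operatorname{graph}dh_\epsilon)$ with action in $[-c,c]$. After rescaling the fibres, Floer's theorem \cite{Flo} gives an almost complex structure for which this is the Morse complex. In this exact setting, continuation between almost complex structures is the identity plus terms that raise the action.
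\end{proof}

\section{Floer Theory and the Mirror Curve}

\subsection{The Wrapped Floer Module}

Equip $L$ with a spin structure and a rank one local system $\xi$ whose holonomies are units of $\Lambda_0$. For admissible $H$, let $CF(H)$ be generated by $L\cap\Gamma_H$. The differential and the continuation maps $CF(H)\to CF(H')$, for $H\preceq H'$, count rigid solutions with weight $\pm T^{E(u)}$ times the holonomy of $\xi$. On cohomology, continuation maps are functorial and independent of all choices except $J_0$. In particular, they are isomorphisms when $H'-H$ is bounded. Define
\[M=HW^\bullet(L,\Gamma_0)=\operatorname*{colim}_H HF^\bullet(H).\]

For $m\in\bZ^2$, the functions $H$ and $H+2\pi\ip mp$ define the same section. The identity map $CF(H)\to CF(H+2\pi\ip mp)$ commutes with continuation, so it induces an automorphism $z^m$ of $M$. This makes $M$ a module over $\Lambda[z^\pm]=\Lambda[z_1^\pm,z_2^\pm]$.

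\subsection{The Pole Order Filtration}

Let $e_1,\dots,e_b$ be the standard basis of $\bZ^b$, and put $\deg D=\sum D_j$.

\begin{lemma}\label{lem:step}
Let $H\preceq H'$. If $D(H')=D(H)$, the continuation map is a quasi-isomorphism. If $D(H')=D(H)+e_j$, its cone has cohomology $\Lambda$, in degree $0$.
\end{lemma}
\begin{proof}
We may replace $H'$ by $H''=H+\kappa(H'-H-c)$, which differs from it by a bounded function. For large $c$, we have $H''=H$ on any given compact set. Far out on the $i$-th end, $\partial_{\nu_i}H''$ is, up to a small error, a convex combination of $\slope_i(H)$ and $\slope_i(H')$. So there are no new intersections on that end if $D(H')_i=D(H)_i$. If $D(H')_i=D(H)_i+1$, there is exactly one, and it has degree $0$ because $\partial_{\nu_i}^2H''>0$ there. By Lemma \ref{lem:constant}, the continuation map reduces to the inclusion of the old generators. So it is injective, and its cokernel has the new generators as a basis.
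\end{proof}

The admissible $H$ with a given $D(H)=D$ form a directed set, since $H+\kappa(H'-H)$ is a smoothed maximum of $H$ and $H'$. Hence $V^\bullet(D)=HF^\bullet(H)$ depends only on $D$, and there are natural maps $V^\bullet(D)\to V^\bullet(D')$ for $D\le D'$.

\begin{proposition}\label{prop:filtration}
The module $M$ is concentrated in degree $0$, and it is the union of the subspaces $V(D)=V^0(D)$. These satisfy the following.
\begin{enumerate}
\item $z^mV(D)=V\bigl(D+(\ip m{\nu_j})_j\bigr)$.
\item $\dim V^0(D)-\dim V^1(D)-\deg D$ is constant, and $\dim V(D+e_j)/V(D)\le1$.
\item $V^1(D)=0$ if all $D_j$ are large, and $V(D)=0$ if all $D_j$ are very negative.
\item $V(D)\cap V(D')=V(\min(D,D'))$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:step}, the map $V^i(D)\to V^i(D+e_j)$ is injective for $i=0$, surjective for $i=1$, and bijective otherwise. The complex $CF(H_R)$ lies in degree $0$. The analogous truncation of $-\frac12|p|^2+\ip{v'}p$ gives a complex in degree $1$. This proves everything except (4).

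For (4), it suffices to treat the pair $D+e_i$, $D+e_j$ with $i\ne j$. Choose $H$ with $D(H)=D$. As in Lemma \ref{lem:step}, choose $G_i,G_j\ge0$ with disjoint supports far out along the $i$-th and $j$-th rays, each creating one generator. The complexes of $H$, $H+G_i$, $H+G_j$ and $H+G_i+G_j$ form a square that commutes up to a homotopy. The homotopy can be defined using monotone paths of Hamiltonians. Then its solutions of energy zero are constant and preserve the degree, so its reduction is zero. The differentials also reduce to zero, and the four maps reduce to inclusions of generators. So the total complex of the square has acyclic reduction and is therefore acyclic. Its long exact sequence gives (4).
\end{proof}

\subsection{The Mirror Curve and Its Basis}

\begin{theorem}\label{thm:curve}
There is a reduced curve $C\subset(\Lambda^*)^2$ with Newton polygon $P$ such that $M$ is a finitely generated torsion-free $\cO(C)$-module, of rank one on every component. Let $\bar C$ be the closure of $C$ in the toric surface of $P$, and $q_1,\dots,q_b$ its boundary points. Then $M$ extends to a sheaf $\cL$ on $\bar C$ with
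\[V(D)=H^0(\bar C,\cL(D)),\qquad \dim V^0(D)-\dim V^1(D)=\chi(\cL(D)),\]
where $D$ stands for the divisor $\sum D_jq_j$.
\end{theorem}
\begin{proof}
Define $\pol_j(s)=\inf\{D_j:s\in V(D)\}$. By Proposition \ref{prop:filtration}(4), we have $s\in V(D)$ if and only if $\pol_j(s)\le D_j$ for all $j$. By (1)--(3), multiplication by $z^m$ shifts $\pol_j$ by $\ip m{\nu_j}$, and each graded piece of the filtration by $\pol_j$ is one-dimensional.

Let $t$ be a monomial $z^m$ with $\ip m{\nu_j}=-1$. The completion $\hat M_j$ of $M$ with respect to $\pol_j$ is then a line over $\Lambda((t))$. So $\Lambda[z^\pm]$ acts on it through a homomorphism
\[\gamma_j:\Lambda[z^\pm]\to\Lambda((t)),\]
which sends each $z^{m'}$ to a series with a pole of order $\ip{m'}{\nu_j}$. The map $M\to\bigoplus\hat M_j$ is injective by (3).

Let $P'$ be a translate of $3P$ with $0$ in its interior, and put $D'=(\sigma_{P'}(\nu_j))_j$. If $s\in V(D)$ and $m\in kP'$, then $z^ms\in V(D+kD')$. We have
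\begin{equation}\label{eq:growth}
\dim V(D+kD')=k\sum_j\sigma_{P'}(\nu_j)+O(1),
\end{equation}
while $kP'$ contains quadratically many lattice points. So every element of $M$ is torsion, and $\ker\gamma_j\ne0$. As $t$ is transcendental, $\ker\gamma_j$ defines an irreducible curve, and $\gamma_j$ is a place $q_j$ at infinity on it. Let $C$ be the reduced union of these curves. Then $M$ is torsion-free over $\cO(C)$ and has positive rank on each component.

For a place $q$ at infinity, let $\nu_q$ be the vector of pole orders of $z_1$ and $z_2$. The lattice points of $P'$ embed each component of $C$ in projective space. So on that component, the monomials in $kP'$ span a space of dimension $k\sum_q\sigma_{P'}(\nu_q)+O(1)$, and every term in this sum is positive. Apply these monomials to independent elements of $M$ supported on the various components. The distinct places $q_j$, counted once each, already account for the leading term of \eqref{eq:growth}. Hence every rank is one and there are no other places at infinity. In particular, the Newton polygon of $C$ is $P$ up to translation, and $\bar C$ is smooth at each $q_j$.

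The same count shows that a submodule generated by one nonzero element on each component has finite codimension in $M$. So $M$ is finitely generated. The functions $\pol_j$ define the extension $\cL$, and the formula for $V(D)$ follows. The two Euler characteristics agree for large $D$, hence for all $D$.
\end{proof}

\begin{theorem}\label{thm:basis}
Each regular datum $\bJ$ determines a basis $\{\vartheta^{\bJ}_x\}$ of $M$, indexed by $x\in L\cap S_v$. For good $R$, the elements with $r(x)<R$ form a basis of $V(D_R)$. If $f$ is nonresonant, one can take $\bJ=J$, and no perturbation enters the basis.
\end{theorem}
\begin{proof}
Use $\bJ$ for all the $H_R$ and for the continuation maps between them. By Proposition \ref{prop:max}, every solution stays in the region where the section is $S_v$. It is therefore constant. So these data are regular, $HF(H_R)=CF(H_R)$, and the continuation maps are the inclusions of generators. The $H_R$ are cofinal. The last claim follows from Lemma \ref{lem:regular}.
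\end{proof}

Each $\vartheta_x^{\bJ}$ is defined up to the choice of a unit in the fibre of $\xi$ at $x$. This proves Theorem \ref{thm:A}.

\section{Theta Functions on a Prescribed Curve}

\subsection{Harnack Curves}

Let $f$ define a smooth simple Harnack curve with amoeba $\mathcal A$. Let $N(p)$ be its Ronkin function, the average of $\log|f|$ over the torus above $p$. We use the following facts from \cite{Mik1,MR,PR,KOS}.

The complement of $\mathcal A$ has one convex component $E_\alpha$ for each $\alpha\in A$. Their boundaries $O_\alpha$ are disjoint smooth curves without inflection points. We call them \emph{ovals}, although only $g$ of them are closed. The function $N$ is convex and $C^1$. It equals $\ell_\alpha=N_\alpha+\ip\alpha p$ on $E_\alpha$, and it is smooth in the interior of $\mathcal A$. Its Monge--Amp\`ere measure is $\pi^{-2}$ times Lebesgue measure on $\mathcal A$.

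The curve maps two-to-one onto the interior of $\mathcal A$, with a fold along the ovals. On each sheet, the Jacobian matrix of $\theta$ is $\pm\pi$ times the Hessian of $N$ \cite[Lemma 2]{MR}. After changing the signs of the variables, we therefore have
\begin{equation}\label{eq:sheets}
L=L_+\cup L_-,\qquad L_\pm=\{\theta=\pm\pi\nabla N(p),\ p\in\mathcal A\}.
\end{equation}
The two sheets meet along the ovals, which we also regard as curves in $L$. We may take $\varphi_j=-\pi\sigma_P(\nu_j)$.

\begin{definition}
A Laurent polynomial $F=\sum_{\alpha\in A}F_\alpha z^\alpha$ over $\Lambda$ is \emph{of Harnack type} if there is an $f$ as above with $\val F_\alpha=-2\pi N_\alpha$ for all $\alpha$.
\end{definition}

\begin{proposition}\label{prop:harnack}
The numbers $N_\alpha$ determine the Lagrangian \eqref{eq:sheets}. If the valuations of the $F_\alpha$ induce a unimodular triangulation of $P$, then for all large $\tau$ the substitution $T\mapsto T^\tau$ makes $F$ of Harnack type.
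\end{proposition}
\begin{proof}
Suppose that $N$ and $N'$ have the same constants $N_\alpha$. Both are at least $\max\ell_\alpha$ and are asymptotic to it at infinity. So for $c>0$, the set $\{N>N'+c\}$ is bounded and lies in the amoeba of $N$. There the Monge--Amp\`ere measure of $N$ dominates that of $N'$, and the comparison principle shows that the set is empty. By symmetry, $N=N'$.

For existence, take $\log|c_\alpha|=-\tau\val F_\alpha/2\pi+s_\alpha$ with $|s_\alpha|\le1$, and give the $c_\alpha$ the Harnack signs. For large $\tau$, patchworking shows that $f$ is a smooth Harnack curve \cite[Appendix]{Mik1}. Each monomial dominates all the others by an exponentially large factor at some point. Hence $N_\alpha=\log|c_\alpha|+o(1)$, uniformly in $s$. Brouwer's theorem gives the required $s$.
\end{proof}

Substituting $T^\tau$ for $T$ in $F$ is equivalent to replacing $\omega$ by $\omega/\tau$. From now on we take $\tau=1$ and assume only that $F$ is of Harnack type.

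\subsection{Two Sections Along the Sheets}

We now approximate the sections $\theta=\pm\pi\nabla N$ by admissible ones. Choose $c>0$ small, then $R$ large, then $\epsilon$ small, and finally $\epsilon'\ll\epsilon$.

On $\{r\le R+3\}$, define
\[\tilde N=\ell_\alpha+\epsilon\,\kappa\Bigl(\frac{N-\ell_\alpha}\epsilon-\frac12\Bigr)\quad\text{where }N-\ell_\alpha\le2\epsilon,\qquad\tilde N=N-\epsilon\quad\text{elsewhere}.\]
This function is smooth and convex, and it equals $\ell_\alpha$ near $\bar E_\alpha$. Over $R+2\le r\le R+3$, interpolate from $\tilde N$ to the convolution of $N$ with a fixed symmetric mollifier of radius much smaller than $c$. Call the result $\hat N$. It satisfies $\hat N\ge\ell_\alpha$ for all $\alpha$.

Next choose a function $G_1$ equal to $r$ for $r\ge R-1$. We require its restriction to each oval $O_\alpha$ to be Morse with a single local minimum $x_\alpha$, at which $G_1=0$ and $dG_1=0$. Otherwise $G_1$ is generic. Set
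\[G=c\,\kappa(r-R)+\epsilon'G_1,\qquad H_\pm=\pm\pi\hat N+G,\qquad Y_\pm=L_\pm\cap\{r\le R\}.\]
Each $Y_\pm$ is a disk with $g$ holes. Let $O=Y_+\cap Y_-$.

\begin{lemma}\label{lem:sheets}
The functions $H_\pm$ are admissible, with $D(H_-)=0$ and $D(H_+)=(\sigma_P(\nu_j))_j$. Lemma \ref{lem:local} applies to them with $Y=Y_\pm$ and with local functions $h_\pm$. The reduced complexes $\bar C_\pm$ have the following properties.
\begin{enumerate}
\item Each $x_\alpha$ is a generator of degree $0$ of both, and $h_\pm(x_\alpha)=0$. Every other generator of degree $0$ has $h_->0$ in $\bar C_-$ and $h_+<0$ in $\bar C_+$.
\item $H^\bullet(\bar C_-)=H^\bullet(Y_-)$ and $H^\bullet(\bar C_+)=H^{\bullet+1}(Y_+,O)$, with local coefficients.
\item Suppose that the coefficients are trivial on the closed ovals. Then $H^0(\bar C_-)$ is generated by a cocycle in which every $x_\alpha$ has coefficient $\pm1$. The cohomology of $\bar C_+$ lies in degree $0$ and is generated by the $x_\alpha$, with the single relation $\sum\pm x_\alpha=0$.
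\end{enumerate}
\end{lemma}
\begin{proof}
We first show that there are no intersections over $r\ge R-1$. For $r\ge R+1$, the value of $\ip{\nu_j}\theta$ on $\Gamma_{H_\pm}$ above the $j$-th end is close to $\pm\pi\sigma_P(\nu_j)+c|\nu_j|$. This avoids $\varphi_j+2\pi\bZ$, and it gives the values of $D(H_\pm)$. For $R-1\le r\le R+1$, an intersection would make $\nabla G$ a multiple of $\nabla N-\alpha$, where $\alpha$ is an endpoint of the $j$-th edge. But $\nabla G$ is nonzero and nearly parallel to $\nu_j$. On the other hand, $\nabla N-\alpha$ is zero or nearly parallel to the edge, because $L$ is $C^1$-close to $Z_j$.

The same argument shows that the limit of $\Gamma_{H_\pm}$ as $\epsilon,\epsilon'\to0$ misses $L$ over $r>R$. Over $r\le R$, it meets $L$ exactly in $Y_\pm$, since $\nabla N$ takes integer values only on the sets $\bar E_\alpha$. This gives condition (a).

For (b), lift to the universal cover and use the Lagrangian projection $p\pm\theta$. By convexity of $N$, it embeds $Y_\pm$, and it is an immersion along the fold. So a neighborhood of $Y_\pm$ in $L$ is a graph for this projection. The Hessian of $\pm H_\pm$ is at least $-\frac12$ on $\{r\le R+2\}$, so $\Gamma_{H_\pm}$ is a uniformly Lipschitz graph there as well. We normalize $h_\pm$ so that $h_\pm=H_\pm\mp\pi N$ at intersection points on $L_\pm$.

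When $\epsilon'=0$, the intersection over $r\le R$ consists of the ovals and the region $\{N-\tilde N=\epsilon\}$. The ovals are clean intersections. In the normal direction they are minima of $h_-$ and maxima of $h_+$. On the other region, $h_\pm=\mp\pi\epsilon$. For small $\epsilon'$, the generators near the ovals correspond to the critical points of $G_1|_O$, and the others have $h_\pm$ close to $\mp\pi\epsilon$.

On $L_-$, the degree of a generator is the Morse index of $H+\pi N$, as one sees by comparing with $S_v$. So the degree is the index of $h_-$ in $\bar C_-$. The two sections coincide near the ovals, so the degree is the index of $h_+$ minus one in $\bar C_+$. This proves (1).

Both functions increase as we leave $Y_\pm$ through $r=R$. As we leave through the ovals, $h_-$ increases and $h_+$ decreases. Morse theory now gives (2). The comparison of spin structures may twist $\xi$ by a sign local system on $Y_\pm$. The two twists agree on the ovals, where the sections coincide, and we include them in the coefficients.

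For (3), the sum of the minima generates $H^0(Y_-)$. The ascending manifold of $x_\alpha$ for $h_+$ runs along $O_\alpha$. So $x_\alpha$ represents the image of the indicator function of $O_\alpha$ under $H^0(O)\to H^1(Y_+,O)$. Since $H^1(Y_+)\to H^1(O)$ is an isomorphism, $H^\bullet(Y_+,O)$ is the cokernel of $H^0(Y_+)\to H^0(O)$. By (1), the triangular isomorphisms of Lemma \ref{lem:local} preserve these statements.
\end{proof}

The local systems on $L$ form a torus of dimension $d=2g+b-1$, on which we choose coordinates. Let $s=(s_1,\dots,s_g)$ be the holonomies along the closed ovals, including the sign twists. Trivialize the local system along a tree in $Y_-$ joining the points $x_\alpha$, and likewise along a tree in $Y_+$. Let $t_\alpha$ be the ratio of the two trivializations at $x_\alpha$. The $b+g$ numbers $t_\alpha$ are defined up to a common factor.

Since $\hat N\ge\ell_\alpha$, we have $H_-+2\pi\ell_\alpha\le H_+$. Let $\Phi_\alpha:CF(H_-)\to CF(H_+)$ be the resulting continuation map. Adding a constant $k$ to a Hamiltonian acts by $T^k$, so on cohomology
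\begin{equation}\label{eq:zalpha}
z^\alpha=T^{2\pi N_\alpha}\Phi_\alpha .
\end{equation}

\begin{lemma}\label{lem:Phi}
In the bases $T^{h_\pm(y)}y$, the map $\Phi_\alpha$ is defined over $\Lambda_0$. Its reduction sends $x_\alpha$ to $\pm t_\alpha x_\alpha$ and kills all other generators of degree $0$.
\end{lemma}
\begin{proof}
Let $u$ be a solution with $E(u)<\delta$, and put $\gamma(s)=u(s,0)$. The constants $K$ below are independent of $\epsilon$ and $\epsilon'$. The area of $u$ is less than $\delta$. For small $\delta$, the mean value inequality near the boundary on $L$ gives $|du|\le K\sqrt\delta$ for $t\le\frac12$. By Cauchy--Schwarz, every unit interval contains an $s$ for which $u(\{s\}\times[0,1])$ has length at most $K\sqrt\delta$.

It follows that $\gamma(s)$ is close to $\Gamma_{H_-}$, hence to $Y_-$, for $s\le0$. Similarly, it is close to $Y_+$ for $s\ge1$. It hardly moves on $[0,1]$, so $\gamma(0)$ is close to $O$. The second term of the energy gives
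\[2\pi\int\mu'(s)\,(\hat N-\ell_\alpha)(u(s,1))\,ds<\delta.\]
By Cauchy--Schwarz again, $(\hat N-\ell_\alpha)(\gamma(0))\le K\sqrt\delta$. So $\gamma(0)$ is close to $O_\alpha$.

The primitives $2\pi\ell_\alpha-\pi N$ and $\pi N$ of $\theta\,dp$ on the two lifted sheets agree along $O_\alpha$. Therefore \eqref{eq:energy} gives $E(u)=h_+(y)-h_-(x)$. Such solutions have valuation zero in the new bases. For small $\epsilon$, all other solutions have positive valuation. In degree $0$, Lemma \ref{lem:sheets}(1) gives $E(u)\le0$, with equality only if $x$ and $y$ are among the points $x_\beta$. By Lemma \ref{lem:constant}, the only contribution is the constant solution at $x_\alpha$.
\end{proof}

\subsection{Mirror Symmetry for Harnack Lagrangians}

We solve for the local system by Hensel's lemma. By Lemma \ref{lem:compact}, the matrix entries of all our maps are series $\sum_{\gamma\in H_1(L)}a_\gamma\xi^\gamma$ with $\val a_\gamma\to\infty$. Let $\mathcal B$ be the ring of such series with coefficients in $\Lambda_0$.

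\begin{lemma}\label{lem:hensel}
Let $K$ be a bounded complex of finite free $\mathcal B$-modules. Suppose that its reduction $\bar K$ has $H^0\ne0$ at exactly one point $\bar\xi\in(\bC^*)^d$. Suppose that its cohomology there is $\bC$ in degree $0$, $\bC^d$ in degree $1$, and zero otherwise. Suppose finally that the generator of $H^0$ does not extend to first order in any nonzero tangent direction. Then exactly one unitary $\xi$ has $H^0(K_\xi)\ne0$. For this $\xi$, the generator of $H^0(\bar K_{\bar\xi})$ lifts to a cocycle over $\Lambda_0$.
\end{lemma}
\begin{proof}
By semicontinuity, any such $\xi$ reduces to $\bar\xi$. Write $\xi=\bar\xi+y$ and work over the local ring $\Lambda_0[[y]]$. Cancelling invertible matrix entries reduces $K$ to a two-term complex given by a vector $\Psi(y)\in\Lambda_0[[y]]^d$. The reduction of $\Psi(0)$ is zero, and the last hypothesis says that the Jacobian of $\Psi$ at $0$ is invertible. So $\Psi$ has a unique zero whose coordinates have positive valuation.
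\end{proof}

\begin{theorem}[HMS for the Harnack Lagrangian]\label{thm:HMS}
Let $F$ be of Harnack type, and fix a regular datum. There is a unique unitary local system on $L$ for which $F$ kills a nonzero element $e\in V(0)$. For this local system, $C=\{F=0\}$ and $e$ trivializes $\cL$. Thus
\[M\cong\Lambda[z^\pm]/(F),\qquad V(D)\cong H^0(\bar C,\cO(D)),\]
and this filtered isomorphism is unique up to a scalar.
\end{theorem}
\begin{proof}
Write $F_\alpha=T^{-2\pi N_\alpha}u_\alpha$, so that the $u_\alpha$ are units. By \eqref{eq:zalpha}, multiplication by $F$ is induced by $\sum u_\alpha\Phi_\alpha$. Let $K^i=CF^i(H_-)\oplus CF^{i-1}(H_+)$ be the shifted cone of this map. Then $H^0(K)$ is the kernel of $F$ on $V(0)$.

We check the hypotheses of Lemma \ref{lem:hensel}. The group $H^{-1}(\bar C_+)=H^0(Y_+,O)$ vanishes for all coefficients. So $H^0(\bar K)\ne0$ forces $H^0(\bar C_-)\ne0$, that is, $s=(1,\dots,1)$. In that case, Lemmas \ref{lem:sheets} and \ref{lem:Phi} show that the generator of $H^0(\bar C_-)$ is sent to
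\[\sum_\alpha\pm\bar u_\alpha t_\alpha x_\alpha\ \in\ \bigoplus_\alpha\bC x_\alpha\Big/\Bigl(\sum_\alpha\pm x_\alpha\Bigr).\]
This vanishes for exactly one $t$ up to scale. At that point, $H^0(\bar K)=\bC$ and $H^1(\bar K)$ has dimension $g+(b+g-1)=d$. A nonzero first-order change of $s$ obstructs the generator already in $\bar C_-$. A nonzero first-order change of $t$ alone makes the displayed class nonzero. Lemma \ref{lem:hensel} now gives the local system and the element $e$.

The reductions of the $b+g$ elements $\Phi_\alpha e$ span $H^0(\bar C_+)$, which has dimension $b+g-1$. Hence the elements $z^\alpha e$, $\alpha\in A$, satisfy exactly one linear relation up to scale.

By Theorem \ref{thm:curve}, the annihilator of $e$ is generated by the equation $F'$ of a union of components of $C$. Write $F=F'F''$. If $F''$ were not a monomial, two of its monomials multiplied by $F'$ would give two independent relations among the $z^\alpha e$. So $\{F=0\}$ is a reduced union of components of $C$. It equals $C$ because the Newton polygons agree.

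Consequently $e:\cO_{\bar C}\to\cL$ is injective, with cokernel of finite length. By Theorem \ref{thm:curve} and Lemma \ref{lem:sheets},
\[\chi(\cL)=\chi(Y_-)=1-g=\chi(\cO_{\bar C}).\]
So $e$ is an isomorphism. Finally, $V(0)=H^0(\bar C,\cO)=\Lambda$, which gives the uniqueness.
\end{proof}

\subsection{Wall-Crossing and Theta Functions}

By Theorems \ref{thm:basis} and \ref{thm:HMS}, each regular datum $\bJ$ gives a basis $\{\vartheta_x^{\bJ}\}$ of $\Lambda[z^\pm]/(F)$, up to scalars. Two data need not be connected by a path without disks, so we compare them by a Floer cocycle.

\begin{proposition}\label{prop:wall}
Fix a good $R$ with $D_R\ge0$, and fix $E>0$. If two regular data $\bJ^0$ and $\bJ^1$ are sufficiently $C^\infty$-close to $J$, there is $k\in\Lambda^*$ such that, for $r(x)<R$,
\[\vartheta_x^{\bJ^0}=k\sum_{r(y)<R}B_{xy}\,\vartheta_y^{\bJ^1},\qquad\val B_{xx}=0,\qquad\val B_{xy}\ge E\ \text{ for }y\ne x.\]
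\end{proposition}
\begin{proof}
Let $\xi^0$ and $\xi^1$ be the local systems given by Theorem \ref{thm:HMS}.

\emph{Step 1: a Floer cocycle.} Put $G=c\,\kappa(r-R-2)+\epsilon G_1$ with $\epsilon\ll c\ll1$. Here $G_1\ge0$ is generic, equals $r$ for $r\ge R+1$, and vanishes exactly at the points $p(x)$ for $x\in L\cap\Gamma_{H_R}$, nondegenerately. Let $L'$ be the image of $L$ under the shear $\theta\mapsto\theta-\nabla G(p)$. Give it the image of $J_0^1$ and a variable local system $\xi'$. Applying the shear identifies $CF(L',\Gamma_H)$ with $CF(H+G)$ for the data $(J_0^1,\xi')$.

Lemma \ref{lem:local} applies to the pair $(L',L)$, with $Y=L\cap\{r\le R+2\}$, which is a deformation retract of $L$. The reduced complex computes the cohomology of $L$ with coefficients in the ratio of $\xi^0$ and $\xi'$. Its local function $h$ is nonnegative on the generators. By Lemma \ref{lem:generic}(1), each $x\in L\cap\Gamma_{H_R}$ is a generator of degree $0$, and $h(x)=0$. Lemma \ref{lem:hensel} therefore gives a local system $\xi'$ and a cocycle $\eta\in CF^0(L',L)$. In the unscaled basis, $\eta$ has coefficients in $\Lambda_0$, and its coefficient at each such $x$ is a unit.

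\emph{Step 2: the induced map is a scalar.} Count triangles with boundary on $L'$, $L$ and $\Gamma_H$, and insert $\eta$ at the corner between $L'$ and $L$. This gives maps $HF(L,\Gamma_H)\to HF(L',\Gamma_H)$. They commute with continuation by the usual gluing argument, since the almost complex structures along $L$ and $L'$ bound no disks. Thus they define a $\Lambda[z^\pm]$-linear map
\[\Theta:M(J_0^0,\xi^0)\to M(J_0^1,\xi').\]
It preserves every $V(D)$, because $G$ has small slopes.

The complexes of $H_R$ and $H_R+G$ have the same generators, and these are triple points of $L'$, $L$ and $\Gamma_{H_R}$. The triangles of area zero are the constants at these points. They have index zero and no kernel, as in Lemma \ref{lem:constant}. So the triangle map reduces to an invertible diagonal matrix. The same holds for the continuation map from $H_R$ to $H_R+G$. Hence the matrix $B$ of $\Theta$ on $V(D_R)$ has invertible diagonal reduction.

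In particular, $\Theta(e)$ is a nonzero element of $V(0)$ killed by $F$. Theorem \ref{thm:HMS} forces $\xi'=\xi^1$. It also shows that $\Theta$ is a scalar once both modules are identified with $\Lambda[z^\pm]/(F)$. This proves the formula, apart from the bound on the off-diagonal entries.

\emph{Step 3: the off-diagonal entries.} Suppose that the bound fails for a sequence of pairs of data converging to $J$. Choose $G\to0$, and choose all auxiliary almost complex structures to converge to $J$. After passing to a subsequence, we get triangles or continuation solutions of energy less than $E$ from a fixed $x$ to a fixed $y\ne x$.

Regard each triangle as a strip with a puncture on $t=0$. No sphere can bubble, so the derivative is bounded along $t=\frac12$. As in Lemma \ref{lem:compact}, this line stays in a compact set. We may therefore apply Gromov--Floer compactness away from the puncture and from finitely many boundary points where disks bubble. After removing singularities, we obtain a chain of $J$-holomorphic strips between $L$ and $\Gamma_{H_R}$ that connects $x$ to $y$. By Proposition \ref{prop:max}, these are strips between $L$ and $S_v$. By Lemma \ref{lem:generic}(2), each of them has equal ends. So $x=y$, a contradiction.
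\end{proof}

\begin{theorem}[Theta Functions]\label{thm:theta}
Let $F$ be of Harnack type, and let $v$ be as in Lemma \ref{lem:generic}. For each zero $x$ of \eqref{eq:exp}, the line $\Lambda\vartheta_x^{\bJ}$ converges $T$-adically, as $\bJ\to J$ through regular data, to a line $\Lambda\vartheta_x\subset\Lambda[z^\pm]/(F)$. The $\vartheta_x$ form a basis of $\Lambda[z^\pm]/(F)$. For every large good $R$, those with $r(x)<R$ form a basis of $H^0(\bar C,\cO(D_R))$, where $D_R$ is given by \eqref{eq:DR} with $\varphi_j=-\pi\sigma_P(\nu_j)$.
\end{theorem}
\begin{proof}
Fix $R$. The finite-dimensional space $V=H^0(\bar C,\cO(D_R))$ does not depend on $\bJ$. By Proposition \ref{prop:wall}, the norms on $V$ for which the bases $\{\vartheta_x^{\bJ}\}$ are orthonormal are proportional for $\bJ$ near $J$. Rescale the bases so that these norms agree. The same proposition shows that each line $\Lambda\vartheta_x^{\bJ}$ is Cauchy in the complete space $\mathbb P(V)$ as $\bJ\to J$. Its limit is therefore independent of the approximating data, and it does not change when $R$ is increased.

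Unit vectors on the limit lines have the same reductions as an orthonormal basis, so they form a basis of $V$. The spaces $V$ exhaust $\Lambda[z^\pm]/(F)$ as $R\to\infty$.
\end{proof}

Together with Proposition \ref{prop:harnack} and Theorem \ref{thm:HMS}, this proves Theorem \ref{thm:B}.

\end{document}
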